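\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\fq{{\mathbb F}}
\def\O{{\mathcal O}}
\def\Cl{{\rm Cl}}
\def\Gal{{\rm Gal}}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem*{Corollary}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Question}[theo]{Question}

\begin{document}

\title{Class field towers of imaginary quadratic fields with five ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Golod and Shafarevich, an imaginary quadratic field with six or more ramified primes has an infinite class field tower. In 1978 Martinet asked, for the $2$-tower, whether five primes suffice. We treat this question for the full Hilbert class field tower. We show that the tower is infinite whenever five primes ramify and three of them exceed $20563$; if the discriminant is not $4$ modulo $8$, two such primes are enough. Thus $100\%$ of the imaginary quadratic fields with five ramified primes have an infinite tower. With four ramified primes the proportion is at least $15/16$. The method also gives new infinite towers over cyclotomic fields, for instance over $\Q(\zeta_{16\ell})$ for all but finitely many primes~$\ell$.
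\end{abstract}

\maketitle

Let $K$ be a number field. Its {\it class field tower} is obtained by repeatedly passing to the Hilbert class field. It is finite exactly when $K$ lies in a number field of class number one. Taking Hilbert $p$-class fields instead, one obtains the {\it $p$-tower} of $K$.

Suppose that $K$ is imaginary quadratic, and let $t$ be the number of primes dividing its discriminant $D$. The class group has $2$-rank $t-1$. The theorem of Golod and Shafarevich \cite{GS}, in the form given by Gasch\"utz and Vinberg (see \cite{Roq}), shows that the $2$-tower is infinite when $t\geq 6$. Martinet \cite{Martinet} asked whether $t=5$ is enough. This is known when the class group has $4$-rank at least $3$, by Hajir \cite{Hajir}, and when only one prime discriminant in $D$ is negative, by Mouhib \cite{Mouhib}. Further cases, described by residue symbols among the ramified primes, are due to Benjamin \cite{Benjamin}, Sueyoshi \cite{Sueyoshi} and Wang \cite{Wang}. These works leave out many configurations, above all those of small $4$-rank. To our knowledge, for a positive proportion of the fields with $t=5$ it was not known whether the class field tower is infinite.

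\medskip

In this work we remove all conditions on residue symbols (see Theorem \ref{theo:five}).

\begin{Theorem}\label{TheoremA}
Let $K$ be an imaginary quadratic field with five ramified primes. The class field tower of $K$ is infinite if three of these primes exceed $20563$. Two such primes suffice, except possibly when $D=-4p_1p_2p_3p_4$ with all $p_i\equiv 3 \pmod 4$.
\end{Theorem}

The proof compares two Galois modules. Let $k$ be an imaginary quadratic subfield of the genus field of $K$, let $H$ be its Hilbert class field, and put $G=\Gal(H/k)$. The units of $H$ modulo squares have the dimension of one copy of $\fq_2[G]$. A rational prime that is inert in $k$ splits completely in $H/k$, and so spans a free $\fq_2[G]$-module. Two inert primes ramified in $K$ therefore outweigh the units, and the class group of $HK$ has $2$-rank at least $|G|-1$. This forces an infinite tower once $|G|$ is large. On the other hand, if no suitable $k$ has two inert primes, we show that many primes split in a real biquadratic field, and this also forces an infinite tower.

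\begin{Remark}
Neither criterion is new. Passing to the Hilbert class field of a subfield is an idea of Schmithals \cite{Schmithals} and Schoof \cite{Schoof}. Real subfields were used by Martinet, and then in \cite{Benjamin, Sueyoshi, Mouhib}. In work on Martinet's question, such as \cite{Wang}, the first criterion is applied to the $2$-part of the class group of $k$, which is often too small. We use the whole class group, which is large as soon as $k$ is ramified at one large prime. Our contribution is the proof that the two criteria then complement each other.

We fall short of Martinet's question in two respects. The infinite extension we find is pro-solvable over $K$ but in general not pro-$2$, so we prove nothing new about the $2$-tower. Also, a set of density zero is left out. It contains the field $\Q(\sqrt{-5460})$.
\end{Remark}

For four ramified primes, only two configurations escape (see Theorem \ref{theo:four}).

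\begin{Theorem}\label{TheoremB}
Let $K$ be an imaginary quadratic field with four ramified primes, all exceeding $20563$. If the $4$-rank of its class group is not $1$, its class field tower is infinite.
\end{Theorem}

We deduce (Corollary \ref{coro:density}):

\begin{Corollary}
Order imaginary quadratic fields by $|D|$. Those with an infinite class field tower have density $1$ among the fields with $t=5$, and lower density at least $15/16$ among the fields with $t=4$. The number of imaginary quadratic fields with $|D|\leq X$ that lie in a number field of class number one is at most
$$\Big(\frac{1}{192}+o(1)\Big)\frac{X(\log\log X)^3}{\log X}.$$
\end{Corollary}

The condition $t\geq 6$ gives only the exponent $4$ in the last bound.

\medskip

Finally we turn to cyclotomic fields. Furuta \cite{Furuta} gave a criterion for $\Q(\zeta_m)$ to have an infinite tower that requires eight prime factors of $m$; see also Lemmermeyer \cite{Lemmermeyer} and Shparlinski \cite{Shparlinski}. We prove (see \S\ref{section:cyclotomic}):

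\begin{Theorem}\label{TheoremC}
Put $B=2383747$. The class field tower of $\Q(\zeta_m)$ is infinite in each of the following cases:
\begin{enumerate}
\item[$(i)$] $m$ is divisible by $16$ and by a prime $\ell>B$;
\item[$(ii)$] $m$ is divisible by two distinct primes $\ell,q>B$ with $\ell\equiv 3\pmod 4$ and $\gcd(\ell-1,q-1)>2$;
\item[$(iii)$] $m$ is divisible by four distinct primes exceeding $B$.
\end{enumerate}
\end{Theorem}

\begin{Example}
For any two distinct primes $\ell,q>20563$, the field $\Q(\sqrt{-105\,\ell q})$ has an infinite class field tower. Indeed, either $2$ ramifies and $t=6$, or Theorem \ref{TheoremA} applies.
\end{Example}

\medskip

{\bf Notations.}

$\bullet$ For a number field $F$ we denote by $\Cl_F$ its class group, by $\O_F^\times$ its unit group, and by $(r_1,r_2)$ its signature. Unramified extensions are unramified at the infinite places too.

$\bullet$ We write $d_p(A)=\dim_{\fq_p}A/A^p$ for an abelian group $A$. Thus $d_2(\O_F^\times)=r_1+r_2$. For a pro-$p$ group $G$, the minimal numbers of generators and relations are $d(G)$ and $r(G)$.

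$\bullet$ From now on $K$ is imaginary quadratic of discriminant $D$.
\begin{itemize}
\item[$-$] $D$ is a product of $t$ prime discriminants, taken among $-4$, $\pm 8$ and $(-1)^{(q-1)/2}q$ for odd primes $q$. We call them the {\it factors} of $D$. We use the same letter for a factor and for the prime dividing it.
\item[$-$] $\nu$ is the number of negative factors. It is odd.
\item[$-$] A {\it divisor} of $D$ is a product $d$ of distinct factors. The extension $K(\sqrt d)/K$ is then unramified. For $d<0$, $h(d)$ is the class number of $\Q(\sqrt d)$.
\end{itemize}

$\bullet$ Let $d$ be a divisor and $q$ a factor not occurring in $d$. Define $[d,q]\in\fq_2$ to be $0$ if $q$ splits in $\Q(\sqrt d)$, and $1$ if it is inert. In the second case we say that $q$ is {\it inert for} $d$. The symbol is additive in $d$. For distinct factors $a,b$, quadratic reciprocity gives:
\begin{itemize}
\item[$-$] if $a,b\neq -4$, then $[a,b]\neq[b,a]$ exactly when $a$ and $b$ are both negative;
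\item[$-$] $[-4,b]=1$ exactly when $b$ is negative.
\end{itemize}

\section{Preliminaries}

In this section we recall the standard tools, and derive from them the two criteria described in the introduction.

\subsection{Towers and genus theory}

\begin{lemm}\label{lemm:tower}
Let $M$ be a number field, and let $N$ be obtained from $M$ by a finite chain of unramified abelian extensions. If the $p$-tower of $N$ is infinite for some $p$, then $M$ and all its finite extensions have infinite class field towers.
\end{lemm}

\begin{proof}
Otherwise $M$ lies in a number field $M'$ of class number one. If $N_1\subset M'$ and $N_2/N_1$ is unramified and abelian, then so is $N_2M'/M'$, whence $N_2\subset M'$. By induction $M'$ contains $N$ and its whole $p$-tower, which is absurd.
\end{proof}

A nontrivial finite $p$-group satisfies $r(G)>d(G)^2/4$. By Shafarevich, the group $G$ of the $2$-tower of $N$ satisfies $r(G)-d(G)\leq d_2(\O_N^\times)$. Together these facts give the following (see \cite{Roq}).

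\begin{theo}[Golod--Shafarevich]\label{theo:GS}
Let $N$ be a number field of signature $(r_1,r_2)$. If $d_2(\Cl_N)\geq 2+2\sqrt{r_1+r_2+1}$, then the $2$-tower of $N$ is infinite.
\end{theo}

\begin{lemm}\label{lemm:genus}
Let $N/F$ be a finite abelian extension, with inertia group $I_v$ at the (finite or infinite) place $v$. Then
$$d_2(\Cl_N)\geq \sum_v d_2(I_v)-d_2(\O_F^\times)-d_2(\Gal(N/F)).$$
\end{lemm}

\begin{proof}
Let $N^*$ be the largest unramified extension of $N$ that is abelian over $F$. It contains the Hilbert class field $F^H$ of $F$. By class field theory, $\Gal(N^*/F^H)$ is the cokernel of the map $\O_F^\times\to\prod_v I_v$ given by the local reciprocity maps. Hence $\Gal(N^*/F)$ has $2$-rank at least $\sum_v d_2(I_v)-d_2(\O_F^\times)$. Its subgroup $\Gal(N^*/N)$ is a quotient of $\Cl_N$.
\end{proof}

\subsection{Imaginary subfields}

The next statement is the form of the argument of \cite{Schmithals, Schoof} that we need.

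\begin{prop}\label{prop:imaginary}
Let $d<0$ be a divisor of $D$ with $h(d)\geq 14$. If two factors of $D$ are inert for $d$, then the class field tower of $K$ is infinite.
\end{prop}

\begin{proof}
Put $k=\Q(\sqrt d)$ and $h=h(d)$. Let $H$ be the Hilbert class field of $k$, and put $N=HK$. Both steps of $K\subset kK\subset N$ are unramified and abelian.

The two inert primes generate principal prime ideals of $k$, so there are $2h$ primes of $H$ above them. These primes are unramified over $\Q$, so they all ramify in the quadratic extension $N/H$. As $d_2(\O_H^\times)=h$, Lemma \ref{lemm:genus} gives $d_2(\Cl_N)\geq h-1$.

The signature of $N$ is $(0,2h)$. For $h\geq 14$ we have $h^2-14h+5\geq 0$, and therefore $h-1\geq 2+2\sqrt{2h+1}$. Apply Theorem \ref{theo:GS} and Lemma \ref{lemm:tower}.
\end{proof}

Watkins \cite{Watkins} determined, unconditionally, all imaginary quadratic fields of class number at most $100$. We use two consequences of his list.

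\begin{theo}[Watkins]\label{theo:watkins}
Let $d<0$ be a fundamental discriminant. If $|d|>20563$ then $h(d)\geq 14$. If $|d|>2383747$ then $h(d)>100$.
\end{theo}

\begin{defi}
A factor of $D$ is {\it large} if its absolute value exceeds $20563$. Note that a large factor is odd.
\end{defi}

\subsection{Real subfields}

The second criterion goes back to \cite{Martinet}.

\begin{prop}\label{prop:real}
Let $F$ be a real biquadratic field generated by square roots of divisors of $D$. If at least eight finite primes of $F$ ramify in $FK$, then the class field tower of $K$ is infinite.
\end{prop}

\begin{proof}
The field $N=FK$ is unramified and abelian over $K$, and has signature $(0,4)$. The four real places of $F$ ramify in $N$. So Lemma \ref{lemm:genus} gives
$$d_2(\Cl_N)\geq (8+4)-4-1=7>2+2\sqrt5.$$
Apply Theorem \ref{theo:GS} and Lemma \ref{lemm:tower}.
\end{proof}

\section{The case of five ramified primes}

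Here we prove Theorem \ref{TheoremA}. We first translate the criteria into restrictions on the symbols $[d,q]$. We then show that these restrictions leave room for very few large factors.

\subsection{First observations}

In this subsection and the next, {\it we assume that $t=5$ and that the class field tower of $K$ is finite}.

\begin{lemm}\label{lemm:rules}
The following hold.
\begin{enumerate}
\item[(R1)] If $d<0$ is a divisor containing a large factor, at most one factor is inert for $d$.
\item[(R2)] If $c,e$ are two positive factors, then $([c,q],[e,q])\neq(0,0)$ for each other factor $q$.
\item[(R3)] If $a,b,c$ are three negative factors, then at least one of the two other factors $q$ does not satisfy $[a,q]=[b,q]=[c,q]$.
\end{enumerate}
\end{lemm}

\begin{proof}
(R1) follows from Proposition \ref{prop:imaginary} and Theorem \ref{theo:watkins}.

For (R2), take $F=\Q(\sqrt c,\sqrt e)$. The three other factors are unramified in $F$. So each has at least two primes above it, and these ramify in $FK$. If one of the three split completely, we would have at least $4+2+2$ such primes, contrary to Proposition \ref{prop:real}.

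If (R3) failed, both remaining factors would split completely in $F=\Q(\sqrt{ab},\sqrt{ac})$. This again contradicts Proposition \ref{prop:real}.
\end{proof}

\subsection{Locating the large factors}

\begin{lemm}\label{lemm:negative}
If $\nu\leq 3$, no negative factor is large.
\end{lemm}

\begin{proof}
Suppose that $P$ is negative and large. Choose two positive factors $c,e$, and call the remaining ones $a,b$. By (R2) for $q=P$ and reciprocity, one of $c,e$ is inert for $P$. So (R1) gives $[P,a]=[P,b]=0$.

By (R2), the factor $a$ splits for exactly one of the three divisors $c,e,ce$, and the same is true of $b$. Hence both are inert for some $\delta\in\{c,e,ce\}$. They are then both inert for $P\delta$, contrary to (R1).
\end{proof}

When $\nu=1$, Mouhib's theorem \cite{Mouhib} gives more than the next lemma. We include the short proof to keep the argument self-contained.

\begin{lemm}\label{lemm:nu1}
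If $\nu=1$, no factor is large.
\end{lemm}

\begin{proof}
Suppose that $P$ is large. By Lemma \ref{lemm:negative} it is positive. Let $a$ be the negative factor, let $b,c,e$ be the others, and put $d=Pa$.

The symbol is symmetric on $b,c,e$. By (R2), each of these three is inert for at least one of the other two. After renaming we may therefore assume $[b,c]=[b,e]=1$.

If neither $c$ nor $e$ is inert for $d$, both are inert for $db$, contrary to (R1). So we may assume $[d,c]=1$, and then $[d,b]=[d,e]=0$ by (R1). If $[c,e]=0$, then $b$ and $c$ are inert for $de$. If $[c,e]=1$, then $b$ and $e$ are inert for $dc$. Both cases contradict (R1).
\end{proof}

\begin{lemm}\label{lemm:nu3}
If $\nu=3$, the two positive factors are not both large.
\end{lemm}

\begin{proof}
Suppose that the positive factors $c,e$ are large, and let $a_1,a_2,a_3$ be the negative ones. Put $u_i=([c,a_i],[e,a_i])$, which is nonzero by (R2). For $\{i,j,k\}=\{1,2,3\}$, let $n_i$ be the number of factors among $a_j,a_k$ that are inert for $a_i$.

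Let $\delta$ run through $c,e,ce$. If $u_j\neq u_k$, the pair $([\delta,a_j],[\delta,a_k])$ takes all three nonzero values. If $u_j=u_k$, it takes the values $(0,0)$ and $(1,1)$. By (R1) for $a_i\delta$, it never equals $(1+[a_i,a_j],\,1+[a_i,a_k])$. Therefore
\begin{equation}\label{eq:ni}
n_i=2\ \text{ if } u_j\neq u_k,\qquad n_i=1\ \text{ if } u_j=u_k.
\end{equation}

Suppose first that no $a_i$ is $-4$. Reciprocity gives $n_1+n_2+n_3=3$, so $u_1=u_2=u_3$ by (\ref{eq:ni}). It also gives $u_i=([a_i,c],[a_i,e])$. This contradicts (R3).

Suppose now that $a_1=-4$. Then $n_1=2$, so $u_2\neq u_3$. Number the factors so that $[a_3,a_2]=0$. By (\ref{eq:ni}) we must have $n_3=1$. Thus $[a_3,a_1]=1$ and $u_1=u_2$. It follows that $u_1\neq u_3$, and so $n_2=2$.

Exchanging $c$ and $e$ if necessary, we may write
$$[c,a_1]=[c,a_2]=x,\qquad [c,a_3]=x+1.$$
We then find
\begin{align*}
([a_1c,a_2],[a_1c,a_3])&=(x+1,\,x),\\
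([a_2c,a_1],[a_2c,a_3])&=(x+1,\,x),\\
([a_3c,a_1],[a_3c,a_2])&=(x+1,\,x).
\end{align*}
So for each $i$, one negative factor is inert for $a_ic$. By (R1) we get $[a_ic,e]=0$, and hence $[a_i,e]$ does not depend on $i$. As $[-4,e]=0$, reciprocity gives $[e,a_2]=[e,a_3]=0$. Then $u_2=u_3=(1,0)$, a contradiction.
\end{proof}

\begin{lemm}\label{lemm:nu5}
If $\nu=5$ and two factors are large, then $-4$ is a factor and no third factor is large.
\end{lemm}

\begin{proof}
All factors are negative. So for distinct factors $x,y$ we have
\begin{equation}\label{eq:flip}
[x,y]=0\ \Longrightarrow\ x\neq -4 \ \text{ and }\ [y,x]=1.
\end{equation}
Let $P,Q$ be large, named so that $[P,Q]=1$, and let $a,b,c$ be the other factors. By (R1) and (\ref{eq:flip}),
$$[P,a]=[P,b]=[P,c]=0,\qquad [a,P]=[b,P]=[c,P]=1.$$
By (R3), the symbols $[a,Q],[b,Q],[c,Q]$ are not all equal. Say $[c,Q]=0$. Then $c\neq-4$ and $[Q,c]=1$. Using (R1) and (\ref{eq:flip}) again,
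$$[Q,a]=[Q,b]=0,\qquad [a,Q]=[b,Q]=1.$$

Now $Q$ is inert for $Pab$. So $c$ is not, that is $[a,c]=[b,c]$. Suppose that this common value is $0$. By (\ref{eq:flip}) we may assume $[a,b]=1$. Then $b$ and $c$ are both inert for $PQa$, contrary to (R1). Hence $[a,c]=[b,c]=1$.

By (R3) for the triple $P,Q,c$, one of $[c,a]$ and $[c,b]$ is $1$. Say $[c,a]=1$. Since $[a,c]=1$ as well, reciprocity forces $a=-4$. Finally, $a$ and $P$ are inert for $c$, while $P$ and $Q$ are inert for $b$. By (R1), neither $c$ nor $b$ is large.
\end{proof}

\subsection{Proof of Theorem A}

\begin{theo}\label{theo:five}
Let $K$ be imaginary quadratic with $t=5$. Its class field tower is infinite in each of the following cases:
\begin{enumerate}
\item[$(i)$] $\nu=1$ and some factor is large;
\item[$(ii)$] $\nu=3$, and either some negative factor or both positive factors are large;
\item[$(iii)$] $\nu=5$, two factors are large, and $-4$ is not a factor;
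\item[$(iv)$] $\nu=5$ and three factors are large.
\end{enumerate}
\end{theo}

\begin{proof}
This is the contrapositive of Lemmas \ref{lemm:negative}--\ref{lemm:nu5}.
\end{proof}

If two factors are large, then one of $(i)$, $(ii)$, $(iii)$ applies, unless all factors are negative and one of them is $-4$. In that case three large factors suffice by $(iv)$. This proves Theorem \ref{TheoremA}.

\section{The case of four ramified primes}

With four factors the two criteria no longer cover everything, but we can say exactly what remains. The next result contains Theorem \ref{TheoremB}.

\begin{theo}\label{theo:four}
Suppose that $t=4$, that all factors are large, and that the class field tower of $K$ is finite. Then the factors can be named $a,b,c,e$ so that one of the following holds:
\begin{enumerate}
\item[$(i)$] $e$ is the only negative factor, and the only nonzero symbols between factors are $[e,a]$, $[a,e]$, $[a,b]$, $[b,a]$;
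\item[$(ii)$] $e$ is the only positive factor, and the only nonzero symbols between factors are $[a,b]$, $[b,c]$, $[c,a]$.
\end{enumerate}
In both cases $\Cl_K$ has $4$-rank $1$.
\end{theo}

\begin{proof}
Rule (R1) holds for every $t$, and here it applies to every negative divisor. By Proposition \ref{prop:real} we also have:
\begin{enumerate}
\item[(R4)] if $x,y$ are positive factors, the other two do not both split completely in $\Q(\sqrt x,\sqrt y)$.
\end{enumerate}

Suppose $\nu=3$. Exactly three of the six symbols between negative factors are nonzero, one for each pair. By (R1), each negative factor occurs exactly once as a first entry, and the positive factor is inert for none of them. This is $(ii)$.

Suppose $\nu=1$, and let $e$ be the negative factor. The symbol is now symmetric. By (R1), at most one factor is inert for $e$.

Assume that none is. If two positive factors were inert for the third one $a$, they would be inert for $ea$, contrary to (R1). So at most one pair of positive factors has a nonzero symbol, and we may assume $[a,c]=[b,c]=0$. Then $c$ and $e$ split completely in $\Q(\sqrt a,\sqrt b)$, contrary to (R4).

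Hence exactly one factor $a$ is inert for $e$. By (R1) for $ea$, the symbols $[a,b]$ and $[a,c]$ are not both $1$. By (R4) for $\Q(\sqrt b,\sqrt c)$, they are not both $0$. Say $[a,b]=1$ and $[a,c]=0$. Then $a$ is inert for $ec$, so $b$ is not, that is $[c,b]=0$. This is $(i)$.

By R\'edei's formula (see \cite{Gerth}), the $4$-rank of $\Cl_K$ is $t-1-{\rm rank}\,R$. Here $R$ is the matrix of symbols between factors, with the diagonal chosen so that each column sums to zero. In both cases $R$ has a zero row and a zero column, and the remaining block is
$$\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix}.$$
Each has rank $2$ over $\fq_2$.
\end{proof}

\section{Consequences}

We now count the fields that are left over. For $j\geq 1$ put
$$L_j(X)=\frac{X(\log\log X)^{j-1}}{(j-1)!\,\log X}.$$
By Landau's theorem, $O(L_j(X))$ integers up to $X$ have at most $j$ distinct prime factors.

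We also use a theorem of Gerth \cite[\S2]{Gerth}. Consider products $p_1\cdots p_j\leq X$ of odd primes $p_1<\cdots<p_j$. Prescribe each $p_i$ modulo $4$, and each Legendre symbol $\big(\frac{p_k}{p_i}\big)$ with $i<k$. The number of such products is then asymptotic to $2^{-j(j+1)/2}L_j(X)$.

\begin{lemm}\label{lemm:count}
Fix $y$ and $j\geq 1$. The number of integers $m\leq X$ with at most $j$ distinct prime factors exceeding $y$ is $O(L_j(X))$.
\end{lemm}

\begin{proof}
Write $m=m_0m_1$, where $m_0$ collects the primes up to $y$. The sum of $m_0^{-1/2}$ over all possible $m_0$ converges. So the terms with $m_0>\sqrt X$ contribute $O(X^{3/4})$. By Landau's theorem each other $m_0$ contributes $O(L_j(X)/m_0)$.
\end{proof}

\begin{coro}\label{coro:density}
Let $N_j(X)$ be the number of imaginary quadratic fields with $|D|\leq X$ and $t=j$. Let $N_j^0(X)$ count those among them whose class field tower is finite. Then
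$$\frac{N_5^0(X)}{N_5(X)}=O\Big(\frac1{(\log\log X)^3}\Big),\qquad \limsup_{X\to\infty}\frac{N_4^0(X)}{N_4(X)}\leq\frac1{16},$$
and
$$\sum_{j\geq 1}N_j^0(X)\leq\Big(\frac1{192}+o(1)\Big)\frac{X(\log\log X)^3}{\log X}.$$
\end{coro}

\begin{proof}
For $j\geq 2$, Lemma \ref{lemm:count} shows that the fields with $t=j$ having a factor that is not large number $O(L_{j-1}(X))$. In particular even discriminants are negligible, and Gerth's theorem gives $N_j(X)\sim\frac12L_j(X)$.

By Theorem \ref{TheoremA} and Lemma \ref{lemm:count}, we have $N_5^0(X)=O(L_2(X))$. This is the first claim.

For $t=4$, order the primes by size. Case $(i)$ of Theorem \ref{theo:four} accounts for $4\cdot 3\cdot 2=24$ of Gerth's configurations, and case $(ii)$ for $4\cdot 2=8$. Hence
$$N_4^0(X)\leq\big(32\cdot 2^{-10}+o(1)\big)L_4(X).$$
This gives the second claim. It also gives the third, because $N_j^0(X)=0$ for $j\geq 6$, and the terms with $j\leq 3$ or $j=5$ are $o(L_4(X))$.
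\end{proof}

\begin{Question}
Are there only finitely many imaginary quadratic fields with five ramified primes and a finite class field tower?
\end{Question}

By Theorem \ref{TheoremA}, those with $D\not\equiv 4\pmod 8$ lie in finitely many families $D=D_0P$, with $D_0$ fixed and $P$ a prime discriminant.

\section{The case of cyclotomic fields}\label{section:cyclotomic}

In a cyclotomic field, a prime that ramifies in an imaginary quadratic subfield $k$ may ramify further above $k$. Its class in $\Cl_k$ has order at most $2$, so it serves almost as well as an inert prime.

\subsection{Absorbing tame ramification}

The following lemma bounds the order of inertia by adding relations, a device used by Hajir and Maire \cite{HM}; see also \cite{HMR}.

\begin{lemm}\label{lemm:cut}
Let $p$ be a prime and let $F$ be a number field of signature $(r_1,r_2)$, with $r_1=0$ if $p$ is odd. Let $S$ be a set of $s$ finite primes of $F$ of norm $1$ modulo $p$. Let $N/F$ be a finite extension, with $N$ totally imaginary, in which every prime above $S$ has ramification index divisible by $p$. If
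$$s-r_2\geq 2+2\sqrt{s+r_1+r_2},$$
then the $p$-tower of $N$ is infinite.
\end{lemm}

\begin{proof}
Let $G$ be the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $S$ and the infinite places, and put $d=d(G)$. The formulas of Shafarevich and Koch (see \cite[Chapter 11]{Koch} or \cite[Chapter X, \S7]{NSW}) give
$$d\geq s-r_2,\qquad r(G)\leq d+r_1+r_2-1.$$
The inertia groups at $S$ are tame, hence procyclic. Let $G'$ be the quotient of $G$ obtained by imposing $\tau^p=1$ for one inertia generator $\tau$ at each prime of $S$. Then $d(G')=d$, and by hypothesis
$$r(G')\leq d+s+r_1+r_2-1\leq d^2/4.$$
So $G'$ is infinite. Let $F'/F$ be the extension with group $G'$. By Abhyankar's lemma, the infinite pro-$p$ extension $F'N/N$ is unramified.
\end{proof}

\begin{prop}\label{prop:abelian}
Let $M$ be an abelian field containing an imaginary quadratic field $k$ of class number at least $64$, and let $p$ be a prime. Suppose that two distinct primes $q_1,q_2\equiv 1\pmod p$ do not split in $k$, and have ramification index divisible by $p$ in $M/k$. Then the class field tower of $M$ is infinite.
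\end{prop}

\begin{proof}
The primes of $k$ above $q_1$ and $q_2$ generate a subgroup of $\Cl_k$ of order at most $4$. So they split completely in an unramified abelian extension $F/k$ of degree $n\geq 16$. Let $S$ be the set of the $2n$ primes of $F$ above them. The signature of $F$ is $(0,n)$, and $n\geq 2+2\sqrt{3n}$. Apply Lemma \ref{lemm:cut} to $N=FM$, which is unramified and abelian over $M$, and conclude by Lemma \ref{lemm:tower}.
\end{proof}

\subsection{Proof of Theorem C}

By Theorem \ref{theo:watkins}, every imaginary quadratic field below has class number greater than $100$.

\smallskip

$(i)$ We first choose subfields $k\subset M$ of $\Q(\zeta_m)$ with $[M:k]=8$.

If $\ell\equiv 3\pmod 4$, take $k=\Q(\sqrt{-2\ell})$ and $M=\Q(\zeta_{16},\sqrt{-\ell})$. The inertia group of $M/k$ at the prime above $2$ is
$$\Gal\big(M/\Q(\sqrt2,\sqrt{-\ell})\big)\simeq\{\pm1,\pm7\}\subset(\Z/16\Z)^\times,$$
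which has $2$-rank $2$.

If $\ell\equiv 1\pmod 4$, take $k=\Q(\sqrt{-\ell})$, and let $M$ be the compositum of $\Q(\zeta_8)$ with the quartic subfield of $\Q(\zeta_\ell)$. Then $M/k$ has inertia of order $2$ at the prime above $2$, and also at the principal prime $(\sqrt{-\ell})$.

In both cases, let $F/k$ be the largest unramified abelian extension in which the prime above $2$ splits completely. Its degree $n$ is at least $51$. Put $N=FM$. Lemma \ref{lemm:genus} gives
$$d_2(\Cl_N)\geq 2n-n-3\geq 2+2\sqrt{8n+1}.$$
The field $N$ is totally imaginary with at most $8n$ complex places. Theorem \ref{theo:GS} and Lemma \ref{lemm:tower} finish this case.

\smallskip

$(ii)$ As $\ell\equiv 3\pmod 4$, some odd prime $p$ divides both $\ell-1$ and $q-1$. If $q\equiv 1\pmod 4$, take $k=\Q(\sqrt{-\ell q})$. Otherwise, by reciprocity, we may exchange $\ell$ and $q$ so that $q$ is inert in $k=\Q(\sqrt{-\ell})$. Proposition \ref{prop:abelian} applies to $M=\Q(\zeta_m)$.

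\smallskip

$(iii)$ Consider the four corresponding prime discriminants. We use Proposition \ref{prop:abelian} with $p=2$ and $M=\Q(\zeta_m)$. A prime among the four can serve as $q_i$ if it is inert in $k$. It can also serve if it is ramified in $k$ and its prime discriminant is positive.

\begin{itemize}
\item[$-$] {\it All four are negative.} Six of the symbols between them are nonzero. So two of them are inert for a third one $a$. Take $k=\Q(\sqrt a)$.
\item[$-$] {\it Exactly one, $e$, is positive.} We are done if two of the four are inert for a negative one. Otherwise, as in the proof of Theorem \ref{theo:four}, there are negative $a,b$ with $[a,b]=1$ and $[e,b]=0$. Take $k=\Q(\sqrt{ae})$, with the primes $b$ and $e$.
\item[$-$] {\it Two of them, $c$ and $e$, are positive, and another one $a$ is negative.} Take $k=\Q(\sqrt{ace})$, with the primes $c$ and $e$.
\item[$-$] {\it All four are positive.} Here we use Lemma \ref{lemm:cut} directly. Let $F$ be the real field of degree $16$ generated by their square roots. Each of the four primes has a decomposition group of order at most $4$ in $F/\Q$. So we can choose a set $S$ of $16$ primes of $F$ above them, and these have even ramification index in $M/F$. As $16>2+2\sqrt{32}$, the $2$-tower of $M$ is infinite.\qed
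\end{itemize}

\medskip

Combining $(iii)$ with Lemma \ref{lemm:count}, we obtain:

\begin{coro}
The number of $m\leq X$ for which $\Q(\zeta_m)$ has a finite class field tower is $O\big(X(\log\log X)^2/\log X\big)$.
\end{coro}

\end{document}
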